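\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\PMap}{\mathrm{PMap}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Disj}{\mathrm{Disj}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
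\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\UC}{\Upsilon^{\mathcal C}}
\newcommand{\UP}{\Upsilon^{+}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}
\title{\large\bfseries Moduli spaces of ends and the homology of big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Palmer and Wu found one family of infinite-type surfaces whose mapping class groups have finitely generated homology in every degree, and another for which the homology is uncountable in every positive degree. They asked whether these are the only possibilities.

We show that they are not. For every $k\geq1$ we construct a planar surface whose mapping class group has reduced homology that vanishes below degree $k$, is countable and infinitely generated in degree $k$, and is uncountable in degree $k+1$. We also realise the homology of $\Omega^2S^{k+2}$ by a big mapping class group.

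The method is to treat ends as singularities of a compact surface and to study their moduli spaces. We prove a scanning theorem and a Mayer--Vietoris theorem for these spaces, which together turn an elementary operation on end spaces into suspension. By a separate argument we show that the mapping class group of Jacob's ladder has finite abelianisation. This answers a question of Palmer and Wu about surfaces with countably many ends.
\end{abstract}

\section{Introduction}

Let $S$ be a connected oriented surface with compact boundary. Write $\Homeo(S)$ for the group of orientation-preserving homeomorphisms that fix $\partial S$ pointwise, and $\Map(S)=\pi_0\Homeo(S)$. If $S$ is a disc with $n$ punctures, then $\Map(S)$ is a braid group and its classifying space is a configuration space. Its homology stabilises as $n\to\infty$, by Arnol'd \cite{Arn}, and the limit is the homology of a component of $\Omega^2S^2$, by Segal \cite{Seg} (see also \cite{McD}).

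Much less is known when $S$ has infinite type. Calegari and Chen \cite{CC21,CC22} made calculations in degrees one and two for complements of a Cantor set $\cC$. Palmer and Wu \cite{PW1} proved that $\Map(D^2\sm\cC)$ is acyclic and that $\Map(\bR^2\sm\cC)$ has the homology of $\mathbb{CP}^\infty$, and likewise for all one-holed and punctured \emph{binary tree surfaces}. At the other extreme, building on work of Domat \cite{Dom} and Malestein--Tao \cite{MT}, they found many $S$ for which $H_i(\Map(S))$ is uncountable for all $i\geq1$ \cite{PW2}. They posed the following questions, the first in the closing section of \cite{PW2} and the second as its Question 0.6.
\begin{itemize}
\item[(1)] If $H_i(\Map(S))$ is countable for one $i\geq1$, is it finitely generated for all $i$?
\item[(2)] If $S$ has infinite type and countably many ends, is $H_i(\Map(S))$ uncountable for all $i\geq1$?
\end{itemize}
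In this paper we answer both in the negative.

Our approach to (1) comes from work of Tillmann \cite{Til} and Palmer \cite{Pal} on symmetric diffeomorphism groups and manifolds with conical singularities. There, the moduli space of singular manifolds is fibred over that of a non-singular manifold, and the fibre is recognised as a configuration space whose labels record the singularities. We regard the ends of a finite-genus surface as singularities of a compact surface. These are no longer isolated, so there is no preferred way to enclose them in discs. We therefore use all systems of discs at once, allowing them to merge. The result is a way to compute the homology of $\Map(S)$ from the local structure of its space of ends.

\subsection{End spaces}

An \emph{end space} is a compact, totally disconnected, metrisable space $X$. It embeds in the interior $\mathring M$ of any compact connected surface $M$, and the homeomorphism type of $M\sm X$ is independent of the embedding \cite{Ric}. We write $nX$ for the disjoint union of $n$ copies of $X$.

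\begin{defn}
Following \cite{PW1}, let $\UP X$ be the one-point compactification of $\mathbb N\times X$. Let $\UC X$ consist of one copy of $X$ for each vertex of the infinite rooted binary tree, compactified by the Cantor set of ends of the tree. A \emph{forest} is an end space $\UC X_1\sqcup\dots\sqcup\UC X_r$ with $r\geq1$. The \emph{suspension} of $X$ is the forest
\[
\sigma X=\UC X\;\sqcup\;\UC\UP X .
\]
\end{defn}

\begin{eg}
We have $\UC\varnothing=\cC$. The surfaces $D^2\sm\UC X$ are exactly the planar one-holed binary tree surfaces of \cite{PW1}. The surface $D^2\sm\sigma(\pt)$ has two Cantor sets of ends. Both are accumulated by punctures, and only the second is accumulated by flute ends.
\end{eg}

\begin{defn}
Write $\cl X$ for the class of spaces homeomorphic to a clopen subset of some $nX$. A point of an end space is \emph{$X$-rich} if each of its neighbourhoods contains a clopen copy of $nX$ for every $n$. We call $X$ \emph{slim} if it is non-empty and has no $X$-rich point. For example, a point is slim.
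\end{defn}

\subsection{Results}

Homology has integer coefficients unless stated otherwise. Our main theorem answers question (1). It also shows that vanishing in any finite range of degrees does not force the homology to be countable.

\begin{athm}\label{tA}
For each $k\geq1$ there is an end space $Y_k$ such that
\[
H_i(\Map(D^2\sm Y_k))\quad\text{is}\quad
\begin{cases}
\text{zero} & 0<i<k,\\
\text{countable and not finitely generated} & i=k,\\
\text{uncountable} & i=k+1.
\end{cases}
\]
The same holds for $S^2\sm Y_k$, except that for $i<k$ the homology is $H_i(BSO(3))$.
\end{athm}

In \S\ref{s:deloop} we attach a simply connected pointed space $\Theta(X)$ to every end space $X$, with $\Theta(\pt)\simeq S^2$. Theorem \ref{tA} is deduced from the following calculation.

\begin{athm}\label{tB}
If $X$ is slim and $k\geq1$, there is a homology equivalence
\[
B\Map(D^2\sm\sigma^kX)\longrightarrow\Omega^2\Sigma^k\Theta(X).
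\]
In particular, $H_*(\Map(D^2\sm\sigma^k(\pt)))\cong H_*(\Omega^2S^{k+2})$.
\end{athm}

This rests on two general results, a scanning theorem and a Mayer--Vietoris theorem.

\begin{athm}\label{tC}
Let $Y$ be a forest and $M$ a compact connected surface. There is a homology equivalence
\[
\mathrm{hofib}\bigl(B\Homeo(M\sm Y)\to B\Homeo(M)\bigr)\longrightarrow\Gamma(M;\Theta(Y))
\]
to the space of compactly supported sections of a bundle of pointed spaces over $\mathring M$ with fibre $\Theta(Y)$. For $M=D^2$ this is a homology equivalence $B\Map(D^2\sm Y)\to\Omega^2\Theta(Y)$.
\end{athm}

\begin{athm}\label{tD}
Let $X_0,X_1,X_2$ be end spaces with $\cl{X_1}\cap\cl{X_2}=\cl{X_0}$. Then $\Theta(X_1\sqcup X_2)$ is the homotopy pushout of $\Theta(X_1)\leftarrow\Theta(X_0)\to\Theta(X_2)$.
\end{athm}

Forests are uncountable, so question (2) needs another argument. Let $S_n$ be the surface without boundary that has exactly $n$ ends, all non-planar, so that $S_2$ is Jacob's ladder. Let $\PMap(S_n)\leq\Map(S_n)$ be the subgroup fixing every end.

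\begin{athm}\label{tE}
For $n\geq2$ we have $H_1(\PMap(S_n))\cong\bZ^{n-1}$. The group $H_1(\Map(S_n))$ is $(\bZ/2)^2$ for $n=2$ and $\bZ/2$ for $n\geq3$.
\end{athm}

\begin{rmk}
For $n=1$ these groups are uncountable \cite{Dom,PW2}. For $n\geq2$, the quotient $\bZ^{n-1}$ of $\PMap(S_n)$ was found by Aramayona, Patel and Vlamis \cite{APV}. Palmer and Wu observed that Domat's infinite products of Dehn twists vanish in $H_1(\PMap(S_n))$, and left the size of this group open \cite[Remark 0.1]{PW2}.
\end{rmk}

\subsection{The hypotheses}

\begin{rmk}
Theorem \ref{tC} fails for general $Y$, for example for $Y=\pt$. The forest hypothesis allows us to apply a stability theorem of \cite{PW1} that holds in all degrees. No such hypothesis is needed in Theorem \ref{tD}.
\end{rmk}

\begin{rmk}
The spaces $Y_k$ contain points with no stable neighbourhood in the sense of Mann and Rafi \cite{MR}. We do not decide question (1) for the narrower class of surfaces all of whose ends are stable.
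\end{rmk}

\subsection{Relation to earlier work}

Theorem \ref{tC} is modelled on the theorems of Segal \cite{Seg} and McDuff \cite{McD}. Its proof uses the non-abelian Poincar\'e duality of Salvatore \cite{Sal} and Lurie \cite{HA}. The boundary connected sum structure on big mapping class groups was already used in \cite{PW1}. That paper also mentions related work in progress by Calegari, Chen and Wahl, which we have not seen.

In degree one, Theorem \ref{tB} reflects a familiar phenomenon: ends may flow between two parts of a surface, and counting them gives a homomorphism to $\bZ$. See \cite{APV,MR}, and \cite{FPR} for finite generation of abelianisations. The sign homomorphisms of \S\ref{s:dich} are of the kind used by Mann \cite{Man} to construct discontinuous homomorphisms. The proof of Theorem \ref{tE} combines fragmentation (compare \cite{Dom,MT}), an Eilenberg swindle, and a telescoping commutator identity (compare \cite{BIP}). The point there is that the identity does not require the conjugates involved to have disjoint supports.

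\paragraph{Outline.}
Moduli spaces of ends and the spaces $\Theta(X)$ are defined in \S\ref{s:moduli} and \S\ref{s:deloop}. We then prove the implications
\[
\text{Theorems \ref{tC} and \ref{tD}}\;\xrightarrow{\ \S\ref{s:susp}\ }\;\text{Theorem \ref{tB}}\;\xrightarrow{\ \S\ref{s:dich}\ }\;\text{Theorem \ref{tA}},
\]
using Theorem \ref{tC} once more for the sphere. Theorems \ref{tD} and \ref{tC} are proved in \S\ref{s:MV} and \S\ref{s:scan}. Theorem \ref{tE} is proved in \S\ref{s:ladder}, which may be read independently.

\section{Moduli spaces of ends}\label{s:moduli}

For a surface $U$ without boundary, let $\Disj(U)$ be the poset of open subsets of $U$ homeomorphic to a finite, possibly empty, disjoint union of copies of $\bR^2$. We use the classical fact that a compact totally disconnected subset of $U$ has a neighbourhood basis consisting of finite disjoint unions of closed discs.

\begin{defn}
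Let $X$ be an end space and $U$ a possibly disconnected surface without boundary. A $q$-simplex of the simplicial set $F_X(U)$ is a family $(Z_t)_{t\in\Delta^q}$ of subsets of $U$ that can be written as $Z_t=e_t(Z)$. Here $Z\in\cl X$ is a subset of some surface $N$ without boundary, and $e\colon\Delta^q\times N\to U$ is a continuous family of open embeddings.
\end{defn}

Open embeddings induce maps of these simplicial sets, and isotopies induce homotopies. Since $\Delta^q$ is connected, $F_X(U\sqcup V)=F_X(U)\times F_X(V)$. If $U\subseteq V$ is open, then $F_X(U)$ consists of exactly those simplices of $F_X(V)$ with $Z_t\subset U$ for all $t$; to see this, shrink $N$ using compactness of $\Delta^q$.

Let $M$ be a compact connected surface and $G=\Homeo(M)$. Write $G_Z$ for the setwise stabiliser of an end space $Z\subset\mathring M$. As $M$ is the end compactification of $M\sm Z$, restriction identifies $G_Z$ with $\Homeo(M\sm Z)$. This is a continuous bijection of Polish groups, hence a topological isomorphism.

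\begin{lem}\label{l:fibre}
The components of $F_X(\mathring M)$ correspond to the homeomorphism types in $\cl X$. The component $F_X(\mathring M)_Z$ of $Z$ is isomorphic to $\Sing G/\Sing G_Z$, so it is the homotopy fibre of $B\Homeo(M\sm Z)\to B\Homeo(M)$.
\end{lem}
\begin{proof}
By parametrised isotopy extension (\cite{EK}, \cite[Theorem 6.5]{Sie}), every simplex has the form $\varphi_t(Z)$ for a continuous map $\varphi\colon\Delta^q\to G$. It remains to check that homeomorphic subsets $Z,Z'$ are ambient isotopic. Each lies in a disc, and after an isotopy they lie in the same disc. By the classification of surfaces \cite{Ric}, some homeomorphism of this disc relative to its boundary takes $Z$ to $Z'$. It is isotopic to the identity by the Alexander trick.
\end{proof}

The components of $\Homeo(M\sm Z)$ are contractible if $M=D^2$ or if $Z$ is infinite \cite{Yag}, and $\Homeo(D^2)$ is contractible. Hence
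\begin{equation}\label{eq:disc}
F_X(\bR^2)_Z\simeq B\Map(D^2\sm Z).
\end{equation}

We will decompose $F_X(\mathring M)$ using the following form of the Seifert--van Kampen theorem. Call a poset \emph{cofiltered} if it is non-empty and any two elements have a common lower bound.

\begin{thm}[{\cite[Theorem A.3.1]{HA}}]\label{t:svk}
Let $a\mapsto T_a$ be an order-preserving map from a poset to the open subsets of a space $T$. If $\{a\mid x\in T_a\}$ is cofiltered for each $x\in T$, then $\hocolim_a\Sing T_a\to\Sing T$ is a weak equivalence.
\end{thm}

\begin{lem}\label{l:descent}
Let $a\mapsto\cW_a$ be an order-preserving map from a poset to the sets of vertices of $F=F_X(\mathring M)$. Assume that
\begin{itemize}
\item[(i)] for every simplex $(Z_t)$ and every $a$, the set $\{t\mid Z_t\in\cW_a\}$ is open;
\item[(ii)] for every vertex $Z$, the poset $\{a\mid Z\in\cW_a\}$ is cofiltered.
\end{itemize}
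Let $F_a\subseteq F$ consist of the simplices with $Z_t\in\cW_a$ for all $t$. Then $\hocolim_aF_a\to F$ is a weak equivalence.
\end{lem}
\begin{proof}
Each point $x$ of $T=|F|$ determines a subset $Z_x\subset\mathring M$. The sets $T_a=\{x\mid Z_x\in\cW_a\}$ are open by (i), and Theorem \ref{t:svk} applies to them by (ii).

If $f\colon\Delta^q\to T$ is continuous, then $(Z_{f(t)})$ is a simplex of $F$. Indeed, $|\Sing G|\to|\Sing G/\Sing G_Z|$ is the realisation of a Kan fibration, hence a Serre fibration \cite{Qui}. So we may lift $f$ to $|\Sing G|$ and evaluate in $G$.

This defines a left inverse $\Sing T\to F$ of the unit $F\to\Sing T$. The two maps restrict to maps between $F_a$ and $\Sing T_a$. Thus $\hocolim F_a\to F$ is a retract of the weak equivalence $\hocolim\Sing T_a\to\Sing T$.
\end{proof}

Taking $\cW_U=\{Z\mid Z\subset U\}$ gives
\begin{equation}\label{eq:weiss}
\hocolim_{U\in\Disj(\mathring M)}F_X(U)\;\simeq\;F_X(\mathring M).
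\end{equation}
By \eqref{eq:disc}, the left-hand side is a space of configurations of discs labelled by classifying spaces of mapping class groups. It plays the role of the labelled configuration spaces in \cite{Til,Pal}.

\section{Stabilisation and delooping}\label{s:deloop}

By \cite[Theorem 5.4.5.9]{HA}, an $E_2$-algebra in spaces may be described as a locally constant algebra over the operad of discs in $\bR^2$. This is a functor on $\Disj(\bR^2)$ that coherently takes disjoint unions to products and takes each inclusion of one disc in another to an equivalence. Such an inclusion is isotopic to a homeomorphism, so $F_X$ defines an $E_2$-algebra $\cA(X)$. It depends only on $\cl X$ and is natural for inclusions of such classes. Under \eqref{eq:disc}, its product is boundary connected sum.

\begin{defn}
Set $\Theta(X)=B^2\cA(X)$, where $B^2$ is left adjoint to the functor $\Omega^2$ from the $\infty$-category of pointed spaces to that of $E_2$-algebras. Let $K(X)$ be the Grothendieck group of the monoid of homeomorphism types in $\cl X$ under disjoint union.
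\end{defn}

The space $\Theta(X)$ is simply connected, and $\cA(X)\to\Omega^2\Theta(X)$ is a group completion. Every member of $\cl X$ is a summand of some $nX$, so the group completion theorem \cite{MS} gives
\begin{equation}\label{eq:gc}
\pi_2\Theta(X)\cong K(X),\qquad H_*(\Omega^2_0\Theta(X))\cong\colim_nH_*(\Map(D^2\sm nX)).
\end{equation}
Clearly $\Theta(\varnothing)$ is contractible. The algebra $\cA(\pt)$ of finite configurations is free on a point, so $\Theta(\pt)\simeq S^2$.

We need the following two results of Palmer and Wu.

\begin{thm}[{\cite[Theorems C and E(4)]{PW1}}]\label{t:PW}
Let $X$ and $Z$ be end spaces and $Q=\UC X$.
\begin{itemize}
\item[(a)] The group $\Map(D^2\sm Q)$ is acyclic.
\item[(b)] The stabilisation map $\Map(D^2\sm(Z\sqcup Q))\to\Map(D^2\sm(Z\sqcup Q\sqcup Q))$ induces isomorphisms on homology in all degrees.
\end{itemize}
\end{thm}

\begin{lem}\label{l:tree}
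Let $Q=\UC X$.
\begin{itemize}
\item[(a)] In any finite clopen partition of $Q$, some piece contains a clopen copy of $Q$.
\item[(b)] We have $Z\sqcup Q\cong Q$ for all $Z\in\cl Q$. Hence $Z\sqcup Y\cong Y$ for any forest $Y$ and any $Z\in\cl Y$.
\item[(c)] The space $\Theta(Q)$ is contractible.
\end{itemize}
\end{lem}
\begin{proof}
Each end of the binary tree has a neighbourhood basis in $Q$ consisting of clopen copies of $Q$. This gives (a).

For (b) we may assume that $Z$ is a clopen subset of $Q$. The subtrees branching off a ray give disjoint clopen copies of $Q$, and hence of $Z$, that converge to a point. Moving each copy of $Z$ to the next one gives $Z\sqcup Q\cong Q$.

By (b) we have $K(Q)=0$ and $nQ\cong Q$ for $n\geq1$. So $\Omega^2\Theta(Q)$ is acyclic, by \eqref{eq:gc} and Theorem \ref{t:PW}(a). An acyclic loop space is contractible and $\Theta(Q)$ is simply connected, which proves (c).
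\end{proof}

\section{Suspension of end spaces}\label{s:susp}

In this section and the next we assume Theorems \ref{tC} and \ref{tD}.

\begin{lem}\label{l:slim}
If $X$ is slim, then $\cl{\UC X}\cap\cl{\UC\UP X}=\cl X$, and $\sigma X$ is slim.
\end{lem}
\begin{proof}
Write $\rho(Z)$ for the subspace of $X$-rich points of $Z$. If $W\subseteq Z$ is clopen, then $\rho(W)=\rho(Z)\cap W$. Since $X$ is slim, $\rho(\UC X)$ is the Cantor set at infinity. Similarly, $\rho(\UC\UP X)$ consists of the Cantor set at infinity and the compactifying points of the copies of $\UP X$. The latter points are isolated and dense in $\rho(\UC\UP X)$.

Suppose that $W$ lies in both classes. Then $\rho(W)$ has no isolated points, while its isolated points are dense in it. So it is empty. Thus $W$ is a finite disjoint union of clopen subsets of $\UC X$ that miss the Cantor set at infinity. By compactness each meets only finitely many copies of $X$, so $W\in\cl X$. The reverse inclusion is clear.

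If $\sigma X$ had a $\sigma X$-rich point, one of its two summands would contain a clopen copy of the other. The latter would then lie in both classes, and so in $\cl X$. This is impossible, because both summands have $X$-rich points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
By Lemma \ref{l:slim} and Theorem \ref{tD}, $\Theta(\sigma X)$ is the homotopy pushout of
\[
\Theta(\UC X)\longleftarrow\Theta(X)\longrightarrow\Theta(\UC\UP X).
\]
The outer terms are contractible by Lemma \ref{l:tree}(c), so $\Theta(\sigma X)\simeq\Sigma\Theta(X)$. Since $\sigma X$ is slim, we may iterate to obtain $\Theta(\sigma^kX)\simeq\Sigma^k\Theta(X)$. Now apply Theorem \ref{tC} to the forest $\sigma^kX$.
\end{proof}

\section{Failure of the dichotomy}\label{s:dich}

\begin{construction}\label{c:X}
For $j\geq1$, form $W_j$ from the ordinal interval $[0,\omega^j]$ and a Cantor set by identifying $\omega^j$ with one point of the Cantor set. Let $X$ be the one-point compactification of $\bigsqcup_{j\geq1}(W_j\sqcup W_j)$, and put $Y_k=\sigma^kX$.
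\end{construction}

\begin{lem}\label{l:X}
The space $X$ is slim. The group $\pi_2\Theta(X)$ is countable and not finitely generated, and $\pi_3\Theta(X)$ is uncountable.
\end{lem}
\begin{proof}
Call a point of an end space $Z$ \emph{scattered} if it has a countable neighbourhood. Such a point has a Cantor--Bendixson rank, with isolated points having rank $0$. Let $J_j(Z)$ be the set of non-scattered points that are limits of scattered points of rank $j-1$ but not of scattered points of rank $j$. These conditions are local and topologically invariant. The set $J_j(X)$ consists of the gluing points of the two copies of $W_j$. Hence $J_j(Z)$ is finite for every $Z\in\cl X$.

The point at infinity is the only point of $X$ that is a limit of scattered points of every finite rank. So $X$ contains no clopen copy of $2X$, and it is slim.

The group $\pi_2\Theta(X)=K(X)$ is countable because $X$ has countably many clopen subsets. The cardinalities of the sets $J_j(Z)$ define a homomorphism $K(X)\to\prod_j\bZ$ that takes $W_j$ to the $j$th basis vector. So $K(X)$ has infinite rank.

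Finally, a mapping class of $D^2\sm nX$ permutes each finite set $J_j(nX)$. The signs of these permutations define homomorphisms
\[
\Map(D^2\sm nX)\longrightarrow\textstyle\prod_j\bZ/2
\]
that are compatible with stabilisation. They are surjective for $n\geq1$. Indeed, exchanging the two copies of $W_j$ for any set of indices $j$ defines a homeomorphism of $X$, and every homeomorphism of the end space of a planar surface is induced by a mapping class \cite{Ric}. By \eqref{eq:gc}, the group $\pi_3\Theta(X)=H_1(\Omega_0^2\Theta(X))$ is uncountable.
\end{proof}

\begin{lem}\label{l:hur}
Let $m\geq1$, and let $T$ be an $(m-1)$-connected space such that $\pi_mT$ is countable and $\pi_1T$ acts trivially on $\pi_{m+1}T$. Then $H_{m+1}(T)$ is uncountable if and only if $\pi_{m+1}T$ is.
\end{lem}
\begin{proof}
The Serre spectral sequence of $T\to P=K(\pi_mT,m)$ gives an exact sequence
\[
H_{m+2}(P)\to\pi_{m+1}T\to H_{m+1}(T)\to H_{m+1}(P),
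\]
whose outer terms are countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
Let $X$ be as in Construction \ref{c:X}, and put $K=K(X)$ and $\Theta=\Theta(Y_k)\simeq\Sigma^k\Theta(X)$. By Lemmas \ref{l:X} and \ref{l:hur}, $H_3(\Theta(X))$ is uncountable. So $\Theta$ is $(k+1)$-connected, $\pi_{k+2}\Theta\cong K$, and $H_{k+3}(\Theta)$ is uncountable. By Lemma \ref{l:hur}, $\pi_{k+3}\Theta$ is uncountable too.

It follows that $\Omega^2\Theta$ is $(k-1)$-connected with $H_k(\Omega^2\Theta)\cong K$. A third application of Lemma \ref{l:hur} shows that $H_{k+1}(\Omega^2\Theta)$ is uncountable. Theorem \ref{tB} now gives the statement for the disc.

For the sphere, write $\Gamma=\Gamma(S^2;\Theta)$. Evaluation at a point gives a fibre sequence $\Omega^2\Theta\to\Gamma\to\Theta$. The map $\pi_i\Omega^2\Theta\to\pi_i\Gamma$ is therefore bijective for $i\leq k$, and surjective with countable kernel for $i=k+1$. In particular $\pi_1\Gamma$ acts trivially on $\pi_{k+1}\Gamma$. So $\Gamma$ is also $(k-1)$-connected, with $H_k(\Gamma)\cong K$ and $H_{k+1}(\Gamma)$ uncountable.

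Since $\Homeo(S^2)\simeq SO(3)$ by Kneser's theorem, Theorem \ref{tC} gives a spectral sequence
\[
E^2_{p,q}=H_p(BSO(3);H_q(\Gamma))\;\Longrightarrow\;H_{p+q}(\Map(S^2\sm Y_k))
\]
with untwisted coefficients. The bottom row is finitely generated in each degree, the rows $0<q<k$ vanish, and the row $q=k$ is countable. This proves the claim for $i<k$. In degree $k$, the limit is an extension of a finitely generated group by the quotient of $K$ by a finitely generated subgroup. In degree $k+1$, it contains the quotient of $H_{k+1}(\Gamma)$ by a countable subgroup. The theorem follows.
\end{proof}

\section{Proof of the Mayer--Vietoris theorem}\label{s:MV}

In this section, diagrams and colimits are meant in the $\infty$-categorical sense. Let $P$ be the poset $\{0,1,2\}$ with relations $0<1$ and $0<2$. Let $\mathcal D$ be the poset of pairs $(U,\ell)$ with $U\in\Disj(\bR^2)$ and $\ell\colon\pi_0U\to P$. Here $(U,\ell)\leq(U',\ell')$ means that $U\subseteq U'$ and that $\ell(D)\leq\ell'(D')$ for all components $D\subseteq D'$.

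For a $P$-diagram $A$ of $E_2$-algebras, set
\[
T(A)=\hocolim_{(U,\ell)\in\mathcal D}\ \prod_{D\in\pi_0U}A_{\ell(D)}(D).
\]
A cocone from $A$ to an algebra $C$ induces a map $T(A)\to C(\bR^2)$.

\begin{lem}\label{l:pushout}
The map $T(A)\to(\colim A)(\bR^2)$ is an equivalence.
\end{lem}
\begin{proof}
Geometric realisations of $E_2$-algebras are computed on underlying spaces, and they commute with finite products. So both sides preserve geometric realisations in $A$. Using the bar resolution, we may assume that $A_p=\Free(V_p)$ for a diagram of spaces $V$. Then $\colim A=\Free(\colim V)$.

Free algebras are labelled configuration spaces \cite[\S5]{AF}:
\[
\Free(V_p)(D)=\coprod_{n\geq0}\bigl(\Conf_n(D)\times V_p^n\bigr)_{h\Sigma_n},
\]
where $\Conf_n$ denotes ordered configurations. For $f\colon\{1,\dots,n\}\to\pi_0U$, let $\Conf_f(U)$ be the space of configurations whose $i$th point lies in the component $f(i)$. Given $P$-diagrams of spaces $V^1,\dots,V^n$, consider the map
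\begin{equation}\label{eq:multi}
\hocolim_{(U,\ell)\in\mathcal D}\ \coprod_f\Bigl(\Conf_f(U)\times\prod_{i=1}^nV^i_{\ell(f(i))}\Bigr)\longrightarrow\Conf_n(\bR^2)\times\prod_{i=1}^n\colim V^i .
\end{equation}
The map in the lemma is obtained from this one by putting $V^i=V$, taking homotopy $\Sigma_n$-orbits and summing over $n$. So it suffices to show that \eqref{eq:multi} is an equivalence.

Both sides of \eqref{eq:multi} preserve colimits in each $V^i$ separately. We may therefore assume that $V^i$ is corepresented by some $p_i\in P$. This means that $V^i_p$ is a point for $p\geq p_i$ and is empty otherwise. The right-hand side is then $\Conf_n(\bR^2)$. The term indexed by $(U,\ell)$ on the left is the open subset of configurations whose $i$th point lies, for each $i$, in a component with label at least $p_i$.

For a fixed configuration $x$, the poset of pairs $(U,\ell)$ whose subset contains $x$ is cofiltered. Indeed, a lower bound for any finite set of them is given by small disjoint discs around the points $x_i$, labelled by $p_i$. Theorem \ref{t:svk} completes the proof.
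\end{proof}

\begin{proof}[Proof of Theorem \ref{tD}]
Put $X=X_1\sqcup X_2$ and $A_p=\cA(X_p)$. For $(U,\ell)\in\mathcal D$, let $\cW_{U,\ell}$ be the set of vertices $Z$ of $F_X(\bR^2)$ such that $Z\subset U$ and $Z\cap D\in\cl{X_{\ell(D)}}$ for each component $D$ of $U$. We check the hypotheses of Lemma \ref{l:descent}.

For a simplex $(Z_t)$, the condition $Z_t\subset U$ is open in $t$. Where it holds, the homeomorphism type of $Z_t\cap D$ is locally constant. This gives (i).

Any vertex splits as $Z=Z_1\sqcup Z_2$ with $Z_p\in\cl{X_p}$. Covering $Z$ by disjoint discs, none of which meets both parts, shows that $Z$ lies in some $\cW_{U,\ell}$. Suppose that it also lies in $\cW_{U',\ell'}$. Choose $U''\in\Disj(\bR^2)$ with $Z\subset U''\subseteq U\cap U'$. Label a component $D''\subseteq D\cap D'$ by the greatest lower bound of $\ell(D)$ and $\ell'(D')$. The set $Z\cap D''$ is clopen in both $Z\cap D$ and $Z\cap D'$. Since $\cl{X_1}\cap\cl{X_2}=\cl{X_0}$, it belongs to the class given by its label. This gives (ii).

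Lemma \ref{l:descent} now says that $T(A)\to F_X(\bR^2)$ is an equivalence. By Lemma \ref{l:pushout}, so is the map of $E_2$-algebras $\colim A\to\cA(X)$. The theorem follows because the left adjoint $B^2$ preserves pushouts.
\end{proof}

\section{Proof of the scanning theorem}\label{s:scan}

Let $Y=Q_1\sqcup\dots\sqcup Q_r$ with $Q_i=\UC X_i$, and write $F=F_Y$. By \cite[Theorem 5.4.5.9]{HA}, the restriction of $F$ to $\Disj(\mathring M)$ is an $E_{\mathring M}$-algebra, that is, a family of $E_2$-algebras over $\mathring M$ twisted by the tangent bundle. Applying $B^2$ fibrewise gives a bundle of pointed spaces with fibre $\Theta(Y)$. Let $F^{\mathrm{gp}}(U)$ be its space of compactly supported sections over $U$. There is a natural map $F\to F^{\mathrm{gp}}$, which is group completion on each disc.

Non-abelian Poincar\'e duality \cite[Theorem 5.5.6.6]{HA} states that, for a bundle with simply connected fibres over a surface, the homotopy colimit of these section spaces is the space of all compactly supported sections. With \eqref{eq:weiss} we obtain a map
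\begin{equation}\label{eq:scan}
F(\mathring M)\simeq\hocolim_{U\in\Disj(\mathring M)}F(U)\longrightarrow\hocolim_{U\in\Disj(\mathring M)}F^{\mathrm{gp}}(U)\simeq\Gamma(M;\Theta(Y)).
\end{equation}
By Lemma \ref{l:fibre}, we must show that its restriction to $F(\mathring M)_Y$ is a homology equivalence. It suffices to do so with coefficients in an arbitrary field $\Bbbk$.

For a graded-commutative $\Bbbk$-algebra $R$, multiplication makes $U\mapsto R^{\otimes\pi_0U}$ a functor on $\Disj(\mathring M)$. Write $\HH(R)$ for the homology of this poset with these coefficients.

\begin{lem}\label{l:HH}
The homology $\HH(R)$ is naturally an $R$-algebra. For $x\in R_0$, the natural map $\HH(R)[x^{-1}]\to\HH(R[x^{-1}])$ is an isomorphism.
\end{lem}
\begin{proof}
Regard $R$ as an $E_\infty$-algebra in chain complexes, with zero differential. By \cite[Proposition 5.5.2.13 and Theorem 5.5.3.8]{HA}, $\HH(R)$ is the homology of the tensor $M\otimes R$ in $E_\infty$-algebras. A point of $M$ gives the $R$-algebra structure. A map $M\otimes R\to R'$ is a family of maps $R\to R'$ parametrised by $M$. As $M$ is connected, all of them invert $x$ if one does. So $(M\otimes R)[x^{-1}]$ and $M\otimes(R[x^{-1}])$ have the same universal property.
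\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
Let $R=H_*(\cA(Y);\Bbbk)$. This is a graded-commutative algebra. It has a second grading by the monoid of homeomorphism types in $\cl Y$, which we call \emph{weight}, and the algebra $\HH(R)$ inherits this grading. Let $\varepsilon_i\in R_0$ be the class of $Q_i$, so that $\varepsilon=\varepsilon_1\cdots\varepsilon_r$ is the class of $Y$. By Lemma \ref{l:tree}(b), these elements are idempotent, and inverting $\varepsilon$ inverts all of $\pi_0\cA(Y)$. Hence $H_*(\Omega^2\Theta(Y);\Bbbk)=R[\varepsilon^{-1}]$.

The space of oriented embeddings of a finite disjoint union of discs in a disc is connected. So the K\"unneth isomorphism $H_*(F(U);\Bbbk)\cong R^{\otimes\pi_0U}$ is natural in $U$, and similarly for $F^{\mathrm{gp}}$. By Lemma \ref{l:HH}, the map of homotopy colimit spectral sequences induced by \eqref{eq:scan} is, on $E^2$ pages, the projection
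\[
\HH(R)\longrightarrow\HH(R[\varepsilon^{-1}])=\varepsilon\,\HH(R).
\]
The first spectral sequence splits by weight, and its summand of weight $Y$ converges to the homology of $F(\mathring M)_Y$. It is therefore enough to prove that
\begin{equation}\label{eq:weight}
\HH(R)_Y=\varepsilon\,\HH(R).
\end{equation}
The inclusion $\supseteq$ holds because $Z\sqcup Y\cong Y$ for all $Z\in\cl Y$.

For the other inclusion, fix $i$. If $Z$ contains a clopen copy of $Q_i$, then $\varepsilon_i$ acts bijectively on the weight-$Z$ part of $R$, by Theorem \ref{t:PW}(b). This part is therefore killed by
\[
R\longrightarrow R/\varepsilon_iR=R[(1-\varepsilon_i)^{-1}].
\]
Whenever $Y\cong Z_1\sqcup\dots\sqcup Z_m$, some $Z_j$ contains a clopen copy of $Q_i$, by Lemma \ref{l:tree}(a). So, for every $U$, the weight-$Y$ part of $R^{\otimes\pi_0U}$ maps to zero in $(R/\varepsilon_iR)^{\otimes\pi_0U}$. It follows that $\HH(R)_Y$ lies in the kernel of $\HH(R)\to\HH(R[(1-\varepsilon_i)^{-1}])$. By Lemma \ref{l:HH}, this kernel is $\varepsilon_i\HH(R)$.

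Thus every $\varepsilon_i$ acts as the identity on $\HH(R)_Y$, and so does $\varepsilon$. This proves \eqref{eq:weight}. The statement for the disc follows from \eqref{eq:disc}.
\end{proof}

\section{Surfaces with finitely many ends}\label{s:ladder}

Fix $n\geq2$. Write $S_n$ as the union of a compact surface and $n$ \emph{rays}, each an infinite chain of two-holed tori. In a given ray, let $\gamma_0,\gamma_1,\dots$ be the successive boundary circles of these tori, and let $A[a,b]$ be the subsurface between $\gamma_a$ and $\gamma_b$.

The complement of the ray has infinite genus, because $n\geq2$. By the classification of surfaces, the translation of the ray taking each $\gamma_a$ to $\gamma_{a+1}$ therefore extends to a homeomorphism $h$ of $S_n$ that fixes all ends. We write $z^{(d)}=h^dzh^{-d}$, and $[z]$ for the class of $z$ in $H_1(\PMap(S_n))$.

A \emph{block homeomorphism} is an infinite product $\prod_{k\geq0}z_k$ in one ray, where $z_k$ is supported in $A[a_k,a_{k+1}]$ for some integers $0=a_0<a_1<\cdots$. The next lemma allows us to translate its factors by unbounded amounts.

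\begin{lem}\label{l:slide}
Let $I_0,I_1,\dots$ be subsurfaces of the form $A[a,b]$ in one ray, with disjoint interiors. Suppose that $z_k,z_k^{(1)},\dots,z_k^{(d_k)}$ are all supported in $I_k$. Then $\bigl[\prod_kz_k\bigr]=\bigl[\prod_kz_k^{(d_k)}\bigr]$.
\end{lem}
\begin{proof}
Put $w_k=z_kz_k^{(1)}\cdots z_k^{(d_k-1)}$. Then $z_k\,w_k^{(1)}=w_k\,z_k^{(d_k)}$, and all four terms are supported in $I_k$. With $w=\prod_kw_k$, taking the product over $k$ gives
\[
\Bigl(\prod_kz_k\Bigr)\,hwh^{-1}=w\,\Bigl(\prod_kz_k^{(d_k)}\Bigr).\qedhere
\]
\end{proof}

\begin{lem}\label{l:block}
Every block homeomorphism $z$ satisfies $[z]=0$.
\end{lem}
\begin{proof}
After merging consecutive blocks we may assume that $a_{k+1}\geq2a_k$. Put $y_0=1$ and $y_k=z_0\cdots z_{k-1}$, which is supported in $A[0,a_k]$. Define
\[
v=\prod_{k\geq0}y_k^{(a_k)},\qquad v'=\prod_{k\geq0}y_k^{(a_{k+1})},\qquad z'=\prod_{k\geq0}z_k^{(a_{k+1})}.
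\]
The $k$th factor of $v$ is supported in $A[a_k,a_{k+1}]$, and those of $v'$ and $z'$ are supported in $A[a_{k+1},a_{k+2}]$. So these products are well defined. Since $y_0=1$ and $y_{k+1}=y_kz_k$, we have $v=v'z'$.

The $k$th factor of $v'$ is a translate of the $k$th factor of $v$, and all intermediate translates are supported in $A[a_k,a_{k+2}]$. The same is true of $z'$ and $z$. Applying Lemma \ref{l:slide} separately to the even and the odd values of $k$ gives $[v']=[v]$ and $[z']=[z]$. Hence $[v]=[v]+[z]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tE}]
Let $f$ be a homeomorphism of $S_n$ fixing all ends, and consider one ray. Given $a$, we may choose $c>b>a$ such that $f(\gamma_b)$ lies in the interior of $A[a,c]$. It then separates $\gamma_a$ from $\gamma_c$. The \emph{flux} of $f$ along the ray is the genus of the subsurface between $\gamma_a$ and $f(\gamma_b)$, minus $b-a$. By \cite{APV}, the $n$ fluxes define a surjective homomorphism
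\[
\PMap(S_n)\longrightarrow L=\{x\in\bZ^n\mid\textstyle\sum_ix_i=0\}\cong\bZ^{n-1}.
\]
We must show that $[f]=0$ when all fluxes of $f$ vanish.

In this case $\gamma_b$ and $f(\gamma_b)$ cut $A[a,c]$ into pieces of the same genera. So some homeomorphism supported in $A[a,c]$ agrees with $f$ on $\gamma_b$. In each ray, make this choice for a sequence $a_1<b_1<c_1<a_2<\cdots$, and let $u$ be the product of all the resulting homeomorphisms. Then $u$ is a product of $n$ block homeomorphisms.

The homeomorphism $u^{-1}f$ fixes every $\gamma_{b_k}$ pointwise and preserves its sides. It is therefore a product of $n$ block homeomorphisms and one compactly supported homeomorphism. The last of these has trivial class, since mapping class groups of compact surfaces of genus at least three are perfect \cite[\S5.1]{FM}. Lemma \ref{l:block} now gives $[f]=0$. Thus $H_1(\PMap(S_n))\cong L$.

It follows that the quotient of $\Map(S_n)$ by the commutator subgroup of $\PMap(S_n)$ is an extension of $\Sigma_n$ by $L$, with the permutation action. It has the same abelianisation as $\Map(S_n)$. For $n=2$ it is the infinite dihedral group, whose abelianisation is $(\bZ/2)^2$. For $n\geq3$, the generators $e_i-e_j$ of $L$ form a single orbit and $(e_1-e_2)+(e_2-e_3)=e_1-e_3$. So the coinvariants of $L$ vanish, and the abelianisation is $H_1(\Sigma_n)=\bZ/2$.
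\end{proof}

\end{document}
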